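\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cl}[2]{\langle #1 \,|\, #2\rangle}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}

\title[Loop spaces and configuration spaces]{Loop space homology and the homology of configuration spaces}
\author{Claude}
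\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how much of the loop space of a space $X$ is visible in the Borel--Moore homology of its ordered configuration spaces. For every $m$, we find a number of points $n$, independent of $X$, for which this homology recovers the group ring $\Z[\pi_1X]$ modulo the $(m+1)$-st power of its augmentation ideal. If $X$ is simply connected, it contains $\tilde H_q(\Omega X;\Z)$ as a natural direct summand for all $q\leq m$. In particular, the configuration filtration of Looijenga--Stavrou is cofinal with the augmentation filtration for every group. The proof rests on an embedding of nilpotent Lie algebras in free Lie algebras over commutative rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected pointed CW complex with fundamental group $\pi$, and let $I\subseteq\Z[\pi]$ be the augmentation ideal. Write $X^{(n)}$ for the quotient of $X^n$ by the subspace of tuples in which two coordinates agree or some coordinate is the basepoint. If $X$ is finite, this is the one-point compactification of the ordered configuration space $\Conf_n(X\setminus\ast)$, and its reduced homology is the Borel--Moore homology of that space. Evaluating a loop at times $t_1\leq\cdots\leq t_n$ gives a map $\Sigma^n\Omega X\to X^{(n)}$, and hence natural homomorphisms
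\begin{align}\label{eqn_chi}
\chi_n\colon \tilde H_q(\Omega X)\longrightarrow \tilde H_{n+q}(X^{(n)})
\end{align}
of integral homology groups. For $q=0$ the source is $I$. This paper concerns the information that is lost by these maps.

If only the adjacent diagonals $x_i=x_{i+1}$ and the two faces $x_1=\ast$ and $x_n=\ast$ are collapsed, a theorem of Beilinson identifies the resulting $n$-th homology group with $I/I^{n+1}$; see \cite[Section 3]{Deligne_Goncharov}. The remaining diagonals are much harder to control. For a wedge of circles they do no harm: Moriyama \cite{Moriyama} shows that the kernel of $\chi_n$ on $I$ is exactly $I^{n+1}$, and uses this to describe the Johnson filtration of the mapping class group by means of configuration spaces. Looijenga--Stavrou \cite{Looijenga_Stavrou} study the construction for general spaces and are led to the problem of determining the kernels of the maps $\chi_n$ on $I$, which we call the \emph{configuration filtration}. These kernels are larger than $I^{n+1}$ already for closed surfaces; see \cite{Looijenga_Stavrou} and \cite{Stavrou}.

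The first question to ask in general is whether this loss is permanent. Does the configuration filtration define the same topology on $\Z[\pi]$ as the powers of $I$? In higher degrees, is every class in the homology of $\Omega X$ seen by some configuration space? Our main result answers the first question for all $X$ and the second for all simply connected $X$. The answers hold over the integers, and the number of points needed does not depend on $X$.

\begin{thm}\label{thm_main}
For every $m\geq1$ there is an integer $N(m)$ such that the following hold for all $n\geq N(m)$ and all connected pointed CW complexes $X$.
\begin{enumerate}[label=(\roman*)]
\item There is a natural homomorphism $\tilde H_n(X^{(n)})\to I/I^{m+1}$ whose composite with $\chi_n$ is the projection $I\to I/I^{m+1}$. Moreover,
\begin{align*}
I^{n+1}\ \subseteq\ \ker\big(\chi_n\colon I\to\tilde H_n(X^{(n)})\big)\ \subseteq\ I^{m+1}.
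\end{align*}
\item If $X$ is simply connected and $q\leq m$, then the map \eqref{eqn_chi} has a natural retraction.
\end{enumerate}
\end{thm}

For manifolds, Poincar\'e duality turns this into a statement about ordinary cohomology.

\begin{cor}\label{cor_manifolds}
Let $W$ be the interior of a compact connected oriented smooth $d$-manifold with nonempty boundary, and let $X$ be the one-point compactification of $W$.
\begin{enumerate}[label=(\roman*)]
\item An orientation-preserving diffeomorphism of $W$ acts trivially on the groups $H^{n(d-1)}(\Conf_nW)$ for all $n$ if and only if it acts trivially on $\Z[\pi_1X]/I^m$ for all $m$.
\item If $X$ is simply connected, $q\geq1$, and $n\geq N(q)$, then $H_q(\Omega X)$ is a direct summand of $H^{n(d-1)-q}(\Conf_nW)$, equivariantly for orientation-preserving diffeomorphisms.
\item There is a simply connected closed manifold $Y$ such that the cohomology groups of the spaces $\Conf_n(Y\setminus\ast)$ contain torsion elements of every order.
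\end{enumerate}
\end{cor}

The algebra behind Theorem \ref{thm_main} also yields the following, which we prove in Section \ref{sec_general_spaces}.

\begin{thm}\label{thm_lie}
Let $\mathfrak g$ be a finite-dimensional nilpotent Lie algebra over a field $K$. There is a commutative $K$-algebra $R$ such that $\mathfrak g$ embeds, as a Lie algebra over $K$, in the free Lie $R$-algebra on two generators.
\end{thm}

\begin{rem}
Subalgebras of free Lie algebras over a field are free, so the ring $R$ in Theorem \ref{thm_lie} cannot be reduced unless $\mathfrak g$ is abelian. Similarly, Moriyama's theorem detects any element of $\pi$ that survives in some free group, but this says nothing about the commutator subgroup of a nilpotent group. The nilpotent elements we need are produced by counting arguments, and the resulting values of $N(m)$ are very large. We do not determine the best possible $N(m)$, nor the individual kernels of the maps $\chi_n$.
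\end{rem}

\noindent
{\bf Relationship to previous work.} The closest earlier results concern surfaces. Following \cite{Moriyama}, the action of the Johnson filtration on the homology of configuration spaces was studied by Bianchi--Miller--Wilson \cite{Bianchi_Miller_Wilson}, Bianchi--Stavrou \cite{Bianchi_Stavrou}, Looijenga--Stavrou \cite{Looijenga_Stavrou}, and Stavrou \cite{Stavrou}. Dupont--Hain \cite{Dupont_Hain} determine the kernel of the mapping class group action on the cohomology of all configuration spaces of a surface of genus at least two, using relative completion and Hodge theory. Corollary \ref{cor_manifolds}(i) treats the corresponding question, in the degrees $n(d-1)$, for open manifolds of any dimension and with any fundamental group. To our knowledge, neither part of Theorem \ref{thm_main} was previously known for general $X$, even rationally.

The classes and relations recalled in Section \ref{sec_background} are taken from \cite{Moriyama} and \cite{Looijenga_Stavrou}. The link between the spaces $X^{(n)}$ and maps into free objects is familiar from functor calculus, where they are dual to the derivatives of the suspension spectrum of the space of maps out of $X$ \cite{Arone}. Passing from free groups to spaces through Kan's loop group is the classical method surveyed in \cite{Curtis}. The plan of moving an abelian ideal into a free module goes back to the Magnus embedding \cite{Magnus}, and the count in Section \ref{sec_free_modules} is a multilinear form of the standard proof that a domain of subexponential growth satisfies the Ore condition. The new ingredient is Proposition \ref{prop_technical_heart}.

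\section{Outline of the main argument}\label{sec_outline}

For a free group $F$, write $I(F)$ for the augmentation ideal of $\Z[F]$ and put $\cH_n(F):=\tilde H_n((BF)^{(n)})$. Both sides of \eqref{eqn_chi} can be computed by applying these two functors degreewise to Kan's loop group of $X$. As we explain in Section \ref{sec_general_spaces}, this reduces Theorem \ref{thm_main} to the following.

\begin{prop}\label{prop_free_groups}
For every $m\geq1$ there is an integer $N(m)$ such that, for each $n\geq N(m)$, there are homomorphisms
\begin{align*}
\phi\colon\cH_n(F)\longrightarrow I(F)/I(F)^{m+1},
\end{align*}
natural in the free group $F$, with $\phi(\chi_n(g-1))=g-1$ for all $g\in F$.
\end{prop}

The difficulty lies entirely in the naturality of $\phi$. Natural maps out of $\cH_n(F)$ are supplied by the coefficients of homomorphisms from $F$ to the group-like elements of a tensor algebra. On the other hand, $I(F)/I(F)^{m+1}$ can be recovered from the entries of the universal unitriangular representation of $F$. To connect the two, we need a split embedding of the Lie ring of strictly upper triangular matrices in a free Lie ring, after extension of scalars. This is provided by Proposition \ref{prop_technical_heart}, from which we deduce Proposition \ref{prop_free_groups} in Section \ref{sec_free_groups}.

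The embedding is built one abelian ideal at a time. In Section \ref{sec_free_modules} we move such an ideal into a free module. In Section \ref{sec_big_proof} we map that module into a free Lie ring so that the relevant elements commute. In each step the ring of scalars is defined by imposing the desired equations, and the work is to show that it does not collapse. This holds in the first step because a certain generating function is entire. It holds in the second because, for large $n$, far more permutations of $n$ letters have $k$ cycles than have $k-1$ cycles.

\section{Background and preliminaries}\label{sec_background}

Tensor products are taken over $\Z$, a \emph{lattice} is a finitely generated free abelian group, and $[n]=\{1,\ldots,n\}$. For a free abelian group $V$, we write $L(V)$ for the free Lie ring and $T(V)$ for the tensor algebra, regarded as a Hopf algebra in which $V$ is primitive. We use the Poincar\'e--Birkhoff--Witt (PBW) theorem for Lie rings that are free as abelian groups; in particular, $L(V)$ is a graded direct summand of $T(V)$. We also use the elimination theorem \cite[II.2.9]{Bourbaki}, which gives an isomorphism
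\begin{align}\label{eqn_elimination}
L(V\oplus E)\ \cong\ L(V)\ltimes L(T(V)\otimes E),
\end{align}
where $L(V)$ acts on the generators $T(V)\otimes E$ by left multiplication.

We begin with the homology classes defined by loops. For $S\subseteq[n]$, define $X^{(S)}$ in the same way as $X^{(n)}$, and put $\cH_S(X)=\tilde H_{|S|}(X^{(S)})$, with $\cH_\emptyset(X)=\Z$. For disjoint $S$ and $S'$, the quotient map $X^{(S)}\wedge X^{(S')}\to X^{(S\cup S')}$ induces a product on these groups. We multiply it by the sign of the shuffle of $S$ with $S'$, which makes it commutative and associative. If $w=w_1\cdots w_s$ is a word listing the elements of $S$ and $g\in\pi$, let $\cl{g}{w}\in\cH_S(X)$ be the image under $g$ of the simplex
\begin{align*}
\{t_{w_1}\leq\cdots\leq t_{w_s}\}\subseteq[0,1]^S,
\end{align*}
oriented as the cube. Thus $\cl{g}{\emptyset}=1$ and $\chi_n(g-1)=\cl{g}{12\cdots n}$. Subdividing a product of two simplices, and cutting a simplex at time $1/2$, give the relations
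\begin{align}
\cl{g}{w}\,\cl{g}{w'}&=\sum_{w''}\cl{g}{w''},\label{eqn_shuffle}\\
\cl{gh}{w}&=\sum_{w=w'w''}\cl{g}{w'}\,\cl{h}{w''}.\label{eqn_cut}
\end{align}
In \eqref{eqn_shuffle}, the words $w,w'$ have no common letter and $w''$ runs over their shuffles. By \eqref{eqn_cut}, the linear extension of $\cl{-}{w}$ to $\Z[\pi]$ vanishes on $I^{s+1}$.

Suppose that $X$ is a wedge of circles indexed by a basis $\mathcal B$ of a free group. The components of the configuration space of $X\setminus\ast$ are open cells, so $X^{(S)}$ is a wedge of $|S|$-spheres. Hence $\cH_S(X)$ has as a basis the products
\begin{align}\label{eqn_basis}
\prod_{b\in\mathcal B}\cl{b}{w_b},
\end{align}
where the words $w_b$ together use each element of $S$ exactly once.

We now turn to algebra. For a finite set $J$, we identify subsets of $J$ with their indicator functions in $\N^J$.

\begin{defn}
A \emph{multilinear Lie ring} on $J$ is an $\N^J$-graded Lie ring $\fa$ which is a lattice and is concentrated in degrees that are nonempty subsets of $J$. A \emph{multilinear $\fa$-module} is a graded module which is a lattice and is concentrated in degrees that are subsets of $J$, possibly empty. We call $\fa$ \emph{$r$-colored} if there is a map $J\to[r]$ that is injective on every $S$ with $\fa_S\neq0$.
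\end{defn}

Every multilinear Lie ring on $J$ is $|J|$-colored. Let $U^\circ(\fa)$ be the sum of the components of the enveloping algebra $U(\fa)$ whose degrees are subsets of $J$. It is a lattice, a direct summand, and a subcoalgebra. The remaining components form an ideal, and the quotient $\bar U(\fa)$ is a multilinear $\fa$-module. Given an ordered homogeneous basis of $\fa$, the PBW monomials whose factors have pairwise disjoint degrees form a basis of $U^\circ(\fa)$. These have length at most $|J|$ and no repeated factor.

In a Hopf algebra with counit $\varepsilon$, let $\delta_a$ be the iterated coproduct with $a$ outputs, followed by $(1-\varepsilon)^{\otimes a}$. Here $\delta_0=\varepsilon$. For primitive elements $x_i$ we have
\begin{align}\label{eqn_delta}
\delta_a(x_1\cdots x_b)=
\begin{cases}
0,& b<a,\\
\sum_{\sigma\in\Sigma_a}x_{\sigma(1)}\otimes\cdots\otimes x_{\sigma(a)},& b=a.
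\end{cases}
\end{align}
Since there are no repeated factors, $\delta_a$ maps the span of the PBW monomials of length $a$ in $U^\circ(\fa)$ isomorphically onto a direct summand of $\fa^{\otimes a}$.

Split injectivity is not preserved when maps with different rings of scalars are composed, so we work with a stronger condition. Let $P$ be a lattice, $Q$ a free abelian group, and $R$ a commutative ring. An additive map $f\colon P\to R\otimes Q$ induces maps $f^j\colon P^{\otimes j}\to R\otimes Q^{\otimes j}$ by multiplying the coefficients. In particular, $f^0$ is the unit of $R$.

\begin{defn}
The map $f$ is \emph{$k$-faithful} if $f^j$ has an additive retraction for each $0\leq j\leq k$.
\end{defn}

\begin{lem}\label{lem_faithful}
Let $f\colon P\to R\otimes Q$ be as above.
\begin{enumerate}[label=(\roman*)]
\item If $P\neq0$ and $f^k$ has a retraction, then $f$ is $k$-faithful.
\item If $Q$ is a lattice and both $f$ and $f'\colon Q\to R'\otimes Q'$ are $k$-faithful, then so is the composite $P\to(R\otimes R')\otimes Q'$.
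\item If $f$ is $k$-faithful, so is its restriction to a direct summand of $P$. If $(1\otimes h)f$ is $k$-faithful for some additive $h\colon Q\to Q'$, then so is $f$.
\item A homomorphism $\alpha$ from a lattice $P$ to an abelian group $D$ has a retraction provided that, for every prime $p$ and every $z\in P\setminus pP$, there is a homomorphism $\lambda\colon D\to\Z$ with $\lambda\alpha(z)\notin p\Z$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), let $x$ be a basis element of $P$. The split injection $z\mapsto f^k(z\otimes x^{\otimes(k-j)})$ factors through $f^j$, so $f^j$ is split. Parts (ii) and (iii) follow by composing retractions. In (iv), the subgroup of the dual of $P$ formed by the maps $\lambda\alpha$ surjects onto the dual of $P/p$ for every $p$. It is therefore the whole dual of $P$.
\end{proof}

By a \emph{map of pairs} $(\fb,M)\to R\otimes(\fc,M')$, where $M$ and $M'$ are modules over the Lie rings $\fb$ and $\fc$, we mean a Lie homomorphism $f\colon\fb\to R\otimes\fc$ together with an additive map $f\colon M\to R\otimes M'$ satisfying $f(bx)=f(b)f(x)$. Faithfulness refers to the direct sum of the two maps.

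\begin{lem}\label{lem_enveloping}
Let $\fa$ be a multilinear Lie ring on $J$, let $\rho\colon\fa\to R\otimes L(V)$ be a $k|J|$-faithful Lie homomorphism, and let $E$ be a lattice. Then the induced map of pairs
\begin{align*}
(\fa,\,U(\fa)\otimes E)\longrightarrow R\otimes(L(V),\,T(V)\otimes E)
\end{align*}
is $k$-faithful on $\fa\oplus(U^\circ(\fa)\otimes E)$.
\end{lem}
\begin{proof}
The tensor powers of this map are block diagonal, so it suffices to apply Lemma \ref{lem_faithful}(iv) to each block $\fa^{\otimes i}\otimes(U^\circ(\fa)\otimes E)^{\otimes j}$ with $i+j\leq k$. Let $z$ be a nonzero element of this block modulo $p$, and expand it in PBW monomials. Among the tuples of lengths that occur, choose $(a_1,\ldots,a_j)$ with the largest sum. Apply $\delta_{a_1},\ldots,\delta_{a_j}$ to the $j$ factors $T(V)$ of the image of $z$.

Every other tuple that occurs is smaller than $(a_1,\ldots,a_j)$ in some entry, and so contributes zero by \eqref{eqn_delta}. We therefore obtain $(\rho^l\otimes1)(z')$, where $l=i+a_1+\cdots+a_j\leq k|J|$ and $z'$ is a nonzero element of $(\fa^{\otimes l}\otimes E^{\otimes j})/p$. Since $\rho^l$ is split and $L(V)$ is a direct summand of $T(V)$, some integer-valued homomorphism is nonzero modulo $p$ on this element.
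\end{proof}

\section{Analysis of free groups}\label{sec_free_groups}

Here we deduce Proposition \ref{prop_free_groups} from the following embedding result, whose proof occupies Sections \ref{sec_free_modules} and \ref{sec_big_proof}.

\begin{prop}\label{prop_technical_heart}
For every multilinear Lie ring $\fa$ and every $k\geq0$, there are a commutative ring $R$, a lattice $V$, and a $k$-faithful Lie homomorphism $\fa\to R\otimes L(V)$.
\end{prop}

We first construct maps out of $\cH_n(F)$. If $V$ has a chosen basis and $\gamma\in B\otimes T(V)$, write $\gamma_v\in B$ for the coefficient of a word $v$ in that basis.

\begin{lem}\label{lem_coefficients}
Fix a lattice $V$ with a basis and a nonempty word $v$ of length at most $n$. Let $F$ be a free group, $B$ a commutative ring, and $\Gamma$ a homomorphism from $F$ to the group-like elements of $B\otimes T(V)$. There is an additive map $\psi_v\colon\cH_n(F)\to B$, natural in $(F,B,\Gamma)$, with $\psi_v(\chi_n(g-1))=\Gamma(g)_v$ for all $g\in F$.
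\end{lem}
\begin{proof}
Suppose first that $v=v_1\cdots v_n$ has length $n$. For a word $w=w_1\cdots w_s$ in $[n]$, put $v(w)=v_{w_1}\cdots v_{w_s}$. Choose a basis $\mathcal B$ of $F$, and define $\psi$ on $\bigoplus_S\cH_S(BF)$ by sending \eqref{eqn_basis} to $\prod_b\Gamma(b)_{v(w_b)}$. The coefficients of a group-like element satisfy the shuffle relation \eqref{eqn_shuffle}, so $\psi$ preserves products of classes with disjoint index sets.

Consider the set of $g\in F$ such that $\psi\cl{g}{w}=\Gamma(g)_{v(w)}$ for all $w$. It contains $1$ and $\mathcal B$, and it is closed under products by \eqref{eqn_cut}. It is closed under inverses by \eqref{eqn_cut} applied to $gg^{-1}$ and induction on the length of $w$. Hence it is all of $F$. This formula and the preservation of products characterize $\psi$ without reference to $\mathcal B$. Thus $\psi$ is natural, and its restriction to $\cH_n(F)$ is the required map.

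For a shorter word, write $v=v'y$ with $y$ a letter, and adjoin two new letters $a,b$. Under the Hopf algebra map that sends $y$ to $y+ab-ba$ and fixes the other letters, the coefficient of $v$ becomes the coefficient of $v'ab$. Repeating this reduces us to the first case.
\end{proof}

Next, we recover $I(F)/I(F)^{m+1}$ from unitriangular matrices. This uses the following family of polynomials.

\begin{lem}\label{lem_polynomials}
Let $r=2^{m-1}$. There are homogeneous polynomials $c_s\in\Z[z_1,\ldots,z_s]$ of degree $r$, for $1\leq s\leq m$, such that $c_1=z_1^r$, each $c_s$ is divisible by $z_1\cdots z_s$, and
\begin{align}\label{eqn_compatible}
c_{s+1}(z_1,\ldots,z_j,z_j,\ldots,z_s)=c_s(z_1,\ldots,z_s)\qquad(1\leq j\leq s<m).
\end{align}
\end{lem}
\begin{proof}
The case $m=1$ is clear. Given a family for $m$, replace each member by its square. Condition \eqref{eqn_compatible} then prescribes $c_{m+1}$ on each of the hyperplanes $z_j=z_{j+1}$, and the prescriptions agree on intersections. Since the new $c_m$ is divisible by $(z_1\cdots z_m)^2$, each prescribed polynomial is divisible by the restriction of $z_1\cdots z_{m+1}$. The quotients again agree on intersections.

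These hyperplanes are coordinate hyperplanes for the integral coordinates $z_1$, $z_2-z_1,\ldots,z_{m+1}-z_m$. The quotients therefore extend to a single homogeneous integer polynomial. Multiplying it by $z_1\cdots z_{m+1}$ gives $c_{m+1}$.
\end{proof}

Fix $m$ and $r=2^{m-1}$. Let $\Lambda=\Lambda(F)$ be the $\N^r$-graded commutative ring with generators $g_{ij}$ of degree $\{i+1,\ldots,j\}$, for $g\in F$ and $0\leq i<j\leq r$, subject to the relations
\begin{align}\label{eqn_matrix}
(gh)_{ij}=g_{ij}+h_{ij}+\sum_{i<l<j}g_{il}h_{lj}
\end{align}
and to the vanishing of all components whose degrees are not subsets of $[r]$. The $g_{ij}$ are the entries of a unitriangular representation of $F$.

\begin{lem}\label{lem_corner}
There is a natural additive map $\beta\colon\Lambda(F)\to I(F)/I(F)^{m+1}$ with $\beta(g_{0r})=g-1$.
\end{lem}
\begin{proof}
We let $\beta$ vanish outside degree $[r]$. The component of degree $[r]$ is generated by the monomials $g^1_{i_0i_1}\cdots g^s_{i_{s-1}i_s}$, where $g^1,\ldots,g^s\in F$ and $0=i_0<\cdots<i_s=r$. The relations among them are obtained by applying \eqref{eqn_matrix} to one factor. Put $a_j=i_j-i_{j-1}$, and send this monomial to
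\begin{align*}
c(a_1,\ldots,a_s)\,(g^1-1)\cdots(g^s-1).
\end{align*}
Here $c(a_1,\ldots,a_s)$ is the coefficient of $z_1^{a_1}\cdots z_s^{a_s}$ in $c_s$, and is zero if $s>m$.

Since $(gh-1)-(g-1)-(h-1)=(g-1)(h-1)$, a relation applied to the $j$-th factor is sent to the integer
\begin{align*}
c(\ldots,a_j,\ldots)-\sum_{\substack{a'+a''=a_j\\ a',a''\geq1}}c(\ldots,a',a'',\ldots)
\end{align*}
times an element of $I(F)^{s+1}$. If $s<m$, the integer is zero by Lemma \ref{lem_polynomials}. If $s\geq m$, the element lies in $I(F)^{m+1}$. Hence $\beta$ is well defined, and $c(r)=1$ gives the stated formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_free_groups}]
Let $\fn$ be the Lie ring of strictly upper triangular integer matrices with rows and columns indexed by $0,\ldots,r$. It is multilinear on $[r]$, with the elementary matrix $e_{ij}$ in degree $\{i+1,\ldots,j\}$. Let $\cG$ be the group of unitriangular matrices over $\Lambda$ whose $(i,j)$ entry has degree $\{i+1,\ldots,j\}$. Let $\cG'$ be the group of group-like elements of $\Lambda\otimes U(\fn)$ that lie in $\bigoplus_{S\subseteq[r]}\Lambda_S\otimes U(\fn)_S$. The standard representation of $\fn$ gives a natural homomorphism $\cG'\to\cG$, and we claim that it is an isomorphism.

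It is surjective because $\cG$ is generated by the matrices $1+\lambda e_{ij}$ it contains, and $1+\lambda\otimes e_{ij}$ is group-like since $\lambda^2=0$. For injectivity, let $\gamma\neq1$ lie in $\cG'$, and let $S$ be a minimal nonempty set for which the component $\gamma_S$ is nonzero. Then $\gamma_S$ is primitive, so it is killed by $\delta_a$ for all $a\geq2$. By \eqref{eqn_delta} and the sentence following it, $\gamma_S$ lies in $\Lambda_S\otimes\fn_S$. It therefore gives a nonzero off-diagonal entry of the image of $\gamma$, which proves the claim.

The representation $(g_{ij})$ thus lifts uniquely, and hence naturally, to a homomorphism $F\to\cG'$. By Proposition \ref{prop_technical_heart}, choose an $r$-faithful Lie homomorphism $\rho\colon\fn\to R\otimes L(V)$. This choice does not depend on $F$. Composing with the induced map $U(\fn)\to R\otimes T(V)$ gives a natural homomorphism $\Gamma$ from $F$ to the group-like elements of $(\Lambda\otimes R)\otimes T(V)$.

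By Lemma \ref{lem_enveloping}, the map $U^\circ(\fn)\to R\otimes T(V)$ has a retraction. Following it by the $(0,r)$ matrix entry gives an additive map $\kappa\colon R\otimes T(V)\to\Z$ with
\begin{align*}
\kappa(1)=0\qquad\text{and}\qquad(1\otimes\kappa)\Gamma(g)=g_{0r}.
\end{align*}
Choose a basis of $V$. Only finitely many nonempty words $v$ occur in the image of $U^\circ(\fn)$; let $N(m)$ be the greatest of their lengths. Writing $\kappa_v=\kappa(-\otimes v)$, we have $g_{0r}=\sum_v(1\otimes\kappa_v)\Gamma(g)_v$, where the sum is over these words. For $n\geq N(m)$, Lemmas \ref{lem_coefficients} and \ref{lem_corner} now show that
\begin{align*}
\phi=\beta\circ\sum_v(1\otimes\kappa_v)\circ\psi_v
\end{align*}
has the required properties.
\end{proof}

\section{Analysis of general spaces}\label{sec_general_spaces}

We can now prove the results stated in the introduction, still assuming Proposition \ref{prop_technical_heart}.

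\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $G$ be Kan's loop group of the reduced singular complex of $X$; see \cite[Chapter V]{Goerss_Jardine}. It is degreewise free, and $X$ is related by a natural zigzag of pointed homotopy equivalences to the realization of $[s]\mapsto BG_s$. The functor $(-)^{(n)}$ preserves pointed homotopies. On simplicial sets it is computed degreewise, so it commutes with taking the diagonal of a bisimplicial set. Hence $X^{(n)}$ is naturally equivalent to the realization of $[s]\mapsto(BG_s)^{(n)}$.

The canonical maps $G_s\to\Omega BG_s$ realize to the equivalence $|G|\simeq\Omega X$. It follows that $\chi_n$ is induced by the realization of the map of simplicial spaces
\begin{align*}
S^n\wedge G_\bullet\longrightarrow(BG_\bullet)^{(n)}.
\end{align*}
In each simplicial degree, both sides have reduced homology only in dimension $n$. The spectral sequences of the skeletal filtrations therefore collapse, and they identify \eqref{eqn_chi} with the map $\pi_qI(G)\to\pi_q\cH_n(G)$. By Proposition \ref{prop_free_groups}, for $n\geq N(m)$ we obtain natural maps
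\begin{align}\label{eqn_composite}
\pi_qI(G)\xrightarrow{\ \chi_n\ }\pi_q\cH_n(G)\xrightarrow{\ \phi\ }\pi_q\big(I(G)/I(G)^{m+1}\big)
\end{align}
whose composite is induced by the projection.

For $q=0$, this composite is $I\to I/I^{m+1}$. We saw in Section \ref{sec_background} that $\chi_n$ vanishes on $I^{n+1}$, so this proves (i).

Now suppose that $X$ is simply connected, so that $\pi_0I(G)=0$. Since $I(G)$ is degreewise free as a right $\Z[G]$-module, we have $I(G)^{s+1}\cong I(G)\otimes_{\Z[G]}I(G)^s$, and this tensor product is derived. Quillen's spectral sequence \cite[II.6]{Quillen}
\begin{align*}
\operatorname{Tor}^{\pi_\ast\Z[G]}\big(\pi_\ast I(G),\,\pi_\ast(I(G)^s)\big)\ \Longrightarrow\ \pi_\ast(I(G)^{s+1})
\end{align*}
shows inductively that $\pi_q(I(G)^s)=0$ for $q<s$. Hence the composite \eqref{eqn_composite} is an isomorphism for $q\leq m$, which proves (ii).
\end{proof}

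\begin{proof}[Proof of Corollary \ref{cor_manifolds}]
Poincar\'e duality gives isomorphisms
\begin{align*}
\tilde H_{n+q}(X^{(n)})\cong H^{n(d-1)-q}(\Conf_nW)
\end{align*}
which commute with orientation-preserving diffeomorphisms. Part (ii) is then immediate from Theorem \ref{thm_main}(ii).

By Theorem \ref{thm_main}(i), the group $I/I^{m+1}$ is a natural quotient of $\tilde H_n(X^{(n)})$ for large $n$. This gives one implication in (i). Conversely, $\tilde H_n(X^{(n)})=\pi_0\cH_n(G)$ is a quotient of $\cH_n(G_0)$, so it is spanned by products of classes $\cl{g}{w}$. Each of these depends only on the image of $g$ in $\Z[\pi]/I^{n+1}$, which gives the other implication.

For (iii), Anick \cite{Anick} constructs a simply connected finite complex whose integral loop space homology has torsion of every order. Let $Y$ be the boundary of a smooth regular neighborhood of this complex in a Euclidean space of large dimension. Then $Y$ is simply connected and has Anick's complex as a homotopy retract. Now apply (ii) to $W=Y\setminus\ast$.
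\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lie}]
By Birkhoff's theorem \cite{Birkhoff}, $\mathfrak g$ is isomorphic to a Lie algebra of strictly upper triangular matrices over $K$. The Lie ring of strictly upper triangular integer matrices of any size is multilinear, so Proposition \ref{prop_technical_heart} gives it an additively split embedding in some $R\otimes L(V)$. This remains injective after tensoring with $K$. Finally, \eqref{eqn_elimination} shows that $L(V)$ is an additively split Lie subring of the free Lie ring on two generators.
\end{proof}

\section{Embedding in free modules}\label{sec_free_modules}

This section contains the first of our two counting arguments. It replaces a multilinear module by a free one. The Lie ring grows in the process, but the number of colors does not.

\begin{prop}\label{prop_free_modules}
Let $\fb$ be an $r$-colored multilinear Lie ring, $M$ a multilinear $\fb$-module, and $k\geq1$. There are an $r$-colored multilinear Lie ring $\fc$, a lattice $E$, a commutative ring $R$, and a $k$-faithful map of pairs
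\begin{align*}
(\fb,M)\longrightarrow R\otimes(\fc,\,U(\fc)\otimes E)
\end{align*}
that sends $M$ into $R\otimes U^\circ(\fc)\otimes E$. Here $\fc$ acts on $U(\fc)\otimes E$ by left multiplication.
\end{prop}
\begin{proof}
If $\fb=0$, take $\fc=0$, $E=M$, and $R=\Z$. Assume then that $\fb$ is a nonzero multilinear Lie ring on $J$, and put $d=|J|$. We will construct an element of $R\otimes U(\fc)$ that is annihilated by the image of $\fb$, and tensor with it.

\emph{The Lie ring $\fc$.} Let $\ell$ be an integer, to be chosen below, and call the elements of $[\ell]$ \emph{labels}. Let $\Xi$ be the commutative ring with generators $\xi_{i,a}$, for $i\in J$ and $a\in[\ell]$, and relations $\xi_{i,a}\xi_{j,a}=0$. For $S\subseteq J$, let $\Xi_S$ be the span of the monomials $\prod_{i\in S}\xi_{i,\varphi(i)}$, where $\varphi\colon S\to[\ell]$ is injective. Put
\begin{align*}
\fc=\bigoplus_S\fb_S\otimes\Xi_S\ \subseteq\ \fb\otimes\Xi,\qquad M'=\bigoplus_SM_S\otimes\Xi_S\ \subseteq\ M\otimes\Xi.
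\end{align*}
Then $\fc$ is a multilinear Lie ring on $J\times[\ell]$, it is $r$-colored through the projection to $J$, and $M'$ is a $\fc$-module.

Write $U=U(\fc)$. Projecting to the labels grades $U$ by $\N^\ell$. For a set $Q$ of $q$ labels, the component $U_Q$ lies in $U^\circ(\fc)$, and we write its rank as $q!\,\eta_q$. Let $b_s$ be the rank of $\bigoplus_{|S|=s}\fb_S$. The component of $\fc$ on a given set of $s$ labels has rank $s!\,b_s$. By the PBW theorem, $\eta_q$ is therefore independent of $\ell$ and is given by
\begin{align}\label{eqn_entire}
\sum_{q\geq0}\eta_qz^q=\exp\Big(\sum_{s=1}^db_sz^s\Big).
\end{align}

Choose $0<\epsilon<1$ with $\epsilon\,k^{d+1}\rk\fb<1$. Since \eqref{eqn_entire} is an entire function, the sequence $\eta_q\epsilon^{-q}$ attains its maximum at some $q$, which we now fix. Some $b_s$ is positive, so $q\geq1$ and $\eta_q>0$. Maximality gives
\begin{align}\label{eqn_decay}
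\eta_{q+s}\leq\epsilon\,\eta_q\qquad\text{for all }s\geq1.
\end{align}
We take $\ell=kd+kq$.

\emph{The ring $R$.} Introduce variables $t_{i,a}$ for $(i,a)\in J\times[\ell]$, and variables $\mu_u$ for the PBW monomials $u$ in $\bigoplus_{|Q|=q}U_Q$. Over the polynomial ring in these variables, put
\begin{align*}
\theta_S=\prod_{i\in S}\Big(\sum_at_{i,a}\otimes\xi_{i,a}\Big),\qquad\mu=\sum_u\mu_u\otimes u.
\end{align*}
For $x$ of degree $S$ in $\fb$ or $M$, put $x^\sharp=x\,\theta_S$. This defines a map of pairs from $(\fb,M)$ to $(\fc,M')$ over the polynomial ring, because $\theta_S\theta_{S'}=\theta_{S\cup S'}$ for disjoint sets, while brackets and actions in overlapping degrees vanish. Let $R$ be the quotient of the polynomial ring by the coefficients, in the PBW basis, of the products $b^\sharp\mu$, where $b$ runs over a homogeneous basis of $\fb$.

Give $t_{i,a}$ the label $a$ and give $\mu_u$ the labels of $u$. The relations are homogeneous for the label grading, for the degree in the $\mu_u$, and, for each $i$, for the degree in the $t_{i,a}$. Let $R_\ast$ be the component of $R$ in which every label occurs once and each of the other $d+1$ degrees equals $k$. The number of monomials in this multidegree is
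\begin{align}\label{eqn_monomials}
\frac{\ell!}{(k!)^{d+1}}\,\eta_q^k.
\end{align}
A basis element $b\in\fb_S$ with $|S|=s$ contributes one relation to $R_\ast$ for each choice of a set $Q$ of $q+s$ labels, a basis element of $U_Q$, and a monomial in the complementary labels. That monomial has $k-1$ factors $\mu_u$, has $k-1$ factors $t_{i,a}$ for each $i\in S$, and has $k$ such factors for each $i\notin S$. The number of these choices is
\begin{align}\label{eqn_relations}
\frac{\ell!\,k^{s+1}}{(k!)^{d+1}}\,\eta_{q+s}\,\eta_q^{k-1}.
\end{align}
By \eqref{eqn_decay} and the choice of $\epsilon$, the sum of \eqref{eqn_relations} over a basis of $\fb$ is smaller than \eqref{eqn_monomials}. Thus $R_\ast$ has positive rank, and there is an additive map $\lambda\colon R\to\Z$ with $\lambda(R_\ast)=\Z$.

\emph{The map of pairs.} Give $U\otimes M'$ the diagonal action of $\fc$, and define
\begin{align*}
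f\colon(\fb,M)\longrightarrow R\otimes(\fc,\,U\otimes M'),\qquad f(b)=b^\sharp,\quad f(x)=\mu\otimes x^\sharp.
\end{align*}
This is a map of pairs because $b^\sharp\mu=0$ over $R$. The map $f^k$ is block diagonal, with blocks $P_1\otimes\cdots\otimes P_k$ in which each $P_i$ is some $\fb_{S_i}$ or $M_{S_i}$. Up to reordering the factors, it is given on such a block by $z\mapsto z\otimes\omega$, where
\begin{align*}
\omega=\theta_{S_1}\otimes\cdots\otimes\theta_{S_k}\otimes\mu^{\otimes j}\ \in\ R\otimes\Xi_{S_1}\otimes\cdots\otimes\Xi_{S_k}\otimes U^{\otimes j}
\end{align*}
and $j\leq k$ is the number of factors taken from $M$. Every monomial of $R_\ast$ is a multiple of one of the coefficients $\omega_\alpha$ of $\omega$. Hence $\lambda(\sum_\alpha r_\alpha\omega_\alpha)=1$ for suitable $r_\alpha\in R$. In other words, some integer-valued homomorphism takes the value $1$ on $\omega$. It follows that $f^k$ is split, so $f$ is $k$-faithful by Lemma \ref{lem_faithful}(i).

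Finally, let $E$ be the underlying lattice of $M'$. The map
\begin{align*}
U\otimes E\longrightarrow U\otimes M',\qquad u\otimes x\longmapsto\sum u_{(1)}\otimes u_{(2)}x
\end{align*}
is an isomorphism of $\fc$-modules, whose inverse is obtained by applying the antipode to $u_{(2)}$. Since $U^\circ(\fc)$ is a subcoalgebra, the inverse sends $U^\circ(\fc)\otimes M'$ into $U^\circ(\fc)\otimes E$. Composing $f$ with this inverse completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop_technical_heart}}\label{sec_big_proof}

We argue by induction on the number of colors. Consider the statement
\begin{align*}
\mathsf P(r)\colon\quad\text{Proposition \ref{prop_technical_heart} holds for all $r$-colored $\fa$ and all $k$.}
\end{align*}
A $0$-colored Lie ring is zero, so $\mathsf P(0)$ holds with $R=\Z$. Lemma \ref{lem_free_extension} below allows us to adjoin a free ideal, and Lemma \ref{lem_commuting} finds commuting elements inside such an ideal. We write $L_{\leq n}(M)$ for the span of the Lie words of length at most $n$.

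\begin{lem}\label{lem_free_extension}
Assume $\mathsf P(r)$. Let $\fb$ be an $r$-colored multilinear Lie ring, $M$ a multilinear $\fb$-module, and $k,n\geq1$. For some commutative ring $R$ and lattice $V$, there is a Lie homomorphism
\begin{align*}
\fb\ltimes L(M)\longrightarrow R\otimes L(V)
\end{align*}
that is $k$-faithful on $\fb\oplus L_{\leq n}(M)$.
\end{lem}
\begin{proof}
Apply Proposition \ref{prop_free_modules} with $kn$ in place of $k$. The resulting Lie ring $\fc$ is $r$-colored, so $\mathsf P(r)$ and Lemma \ref{lem_enveloping} apply to it. By Lemma \ref{lem_faithful}, composing gives a $kn$-faithful map of pairs
\begin{align*}
f\colon(\fb,M)\longrightarrow R\otimes(L(V_0),\,Q),\qquad Q=T(V_0)\otimes E.
\end{align*}
This extends to a Lie homomorphism from $\fb\ltimes L(M)$ to $R\otimes(L(V_0)\ltimes L(Q))$, which is $R\otimes L(V_0\oplus E)$ by \eqref{eqn_elimination}.

The induced map $\fb\oplus\bigoplus_{a=1}^nM^{\otimes a}\to R\otimes(L(V_0)\oplus T(Q))$ is $k$-faithful. Indeed, its tensor powers of order at most $k$ are block diagonal, and each block is a block of some $f^j$ with $j\leq kn$. Since $L_{\leq n}(M)$ is a direct summand of $\bigoplus_{a=1}^nM^{\otimes a}$, the result follows from Lemma \ref{lem_faithful}(iii).
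\end{proof}

\begin{lem}\label{lem_commuting}
Let $\fc$ be a multilinear Lie ring, $E$ a lattice, and $k\geq2$. There are an integer $n\geq1$, a multilinear $\fc$-module $M$, a commutative ring $R$, and a map of $\fc$-modules
\begin{align*}
y\colon U(\fc)\otimes E\longrightarrow R\otimes L_{\leq n}(M)
\end{align*}
such that $y$ is $k$-faithful on $U^\circ(\fc)\otimes E$ and any two elements of $y(U^\circ(\fc)\otimes E)$ commute in $R\otimes L(M)$.
\end{lem}
\begin{proof}
We may assume that $E\neq0$. Write $U^\circ=U^\circ(\fc)$ and $A=\bar U(\fc)$, and put $a=\rk A=\rk U^\circ$ and $h=\rk E$. Let $s(n,j)$ be the number of permutations of $n$ letters with $j$ cycles. This is $(n-1)!$ times the $(j-1)$-st elementary symmetric function of $1,\frac12,\ldots,\frac1{n-1}$. For fixed $j$ it is therefore asymptotic to $(n-1)!\,(\log n)^{j-1}/(j-1)!$. Hence we can choose $n$ so large that
\begin{align}\label{eqn_stirling}
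\nu:=(k-1)\,a^{n+2}\,h^k\,s(n,k-1)\ <\ a^{n-k}\,s(n,k).
\end{align}

\emph{The construction.} Let $M$ be the direct sum of $n$ copies of $A$. This grades $L(M)$ by $\N^n$, and the action of $\fc$ preserves the grading. For a nonempty subset $S\subseteq[n]$, the corresponding component is the $\fc$-module
\begin{align*}
L_S\cong\Lie(S)\otimes A^{\otimes S},
\end{align*}
where $\Lie(S)$ is the lattice of multilinear Lie words in $S$, with trivial action. Thus $L_S$ has rank $(|S|-1)!\,a^{|S|}$. Summing over the partitions of $[n]$ into $j$ nonempty blocks gives
\begin{align}\label{eqn_partition_count}
\sum_{\{S_1,\ldots,S_j\}}\ \prod_{i=1}^j\rk L_{S_i}=a^n\,s(n,j).
\end{align}

Choose bases of $U^\circ$ and $E$, and a homogeneous basis of $L(M)$. Introduce a variable $y_{e,v}$ of degree $S$ for each basis element $e$ of $E$ and each basis element $v$ of each $L_S$, and put
\begin{align*}
y(u\otimes e)=\sum_vy_{e,v}\otimes uv.
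\end{align*}
Let $R$ be the quotient of the polynomial ring in the $y_{e,v}$ by the coefficients of the brackets $[y(u\otimes e),y(u'\otimes e')]$, where $u,u'$ and $e,e'$ run over the bases of $U^\circ$ and $E$. Then $y$ is a map of $\fc$-modules and the required elements commute. It remains to prove faithfulness.

\emph{Functionals on $R$.} The relations are quadratic and are homogeneous for the $\N^n$-grading. Let $\mathcal T$ be the dual of the lattice spanned by the monomials that have $k$ factors and degree $[n]$. Let $\mathcal Z\subseteq\mathcal T$ consist of the functionals that vanish on the relations. Extended by zero on the other components, these are additive maps $R\to\Z$.

The relations in this component are spanned by products of two terms: the coefficient of one of the $(ah)^2$ brackets at a basis element of some $L_S$, and a monomial with $k-2$ factors and degree $[n]\setminus S$. Such a product determines a partition of $[n]$ into $k-1$ blocks, one of which is distinguished. By \eqref{eqn_partition_count}, the number of these products is at most
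\begin{align*}
(ah)^2\cdot(k-1)\cdot h^{k-2}\cdot a^n\,s(n,k-1)=\nu.
\end{align*}
Thus $\mathcal Z$ is the kernel of a homomorphism $\mathcal T\to\Z^\nu$. It is therefore a direct summand of $\mathcal T$, and $\mathcal Z/p$ has codimension at most $\nu$ in $\mathcal T/p$ for every prime $p$.

\emph{Faithfulness.} Let $z$ be a nonzero element of $(U^\circ\otimes E)^{\otimes k}/p$. Working over the polynomial ring, consider the linear map
\begin{align}\label{eqn_evaluation}
\mathcal T/p\longrightarrow L(M)^{\otimes k}/p,\qquad\tau\longmapsto(\tau\otimes1)\,y^k(z).
\end{align}
We claim that its rank is at least $a^{n-k}s(n,k)$. Choose basis elements $e_1,\ldots,e_k$ of $E$ such that the coefficient $u\in(U^\circ)^{\otimes k}/p$ of $e_1\otimes\cdots\otimes e_k$ in $z$ is nonzero.

Fix a partition $\{S_1,\ldots,S_k\}$ of $[n]$, with the blocks ordered by their least elements, and put $D=(L_{S_1}\otimes\cdots\otimes L_{S_k})/p$. The functionals supported on the monomials $y_{e_1,v_1}\cdots y_{e_k,v_k}$ with $v_i\in L_{S_i}$ form a copy of $D$ in $\mathcal T/p$. On this copy, the $D$-component of \eqref{eqn_evaluation} is the operator $u$, acting factor by factor. Functionals belonging to other partitions contribute nothing to that component.

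To bound the rank of $u$ on $D$, split one tensor factor $A$ off each $L_{S_i}$. This writes $D=A^{\otimes k}\otimes D'$ as a tensor product of $U(\fc)^{\otimes k}$-modules. Let $u_{\mathrm{top}}$ be the nonzero component of $u$ of greatest total degree, regarded as an element of $A^{\otimes k}/p$. For $x\in D'$ we have
\begin{align*}
u\cdot(1\otimes x)=u_{\mathrm{top}}\otimes x+(\text{terms of lower total degree in }A^{\otimes k}).
\end{align*}
Hence $u$ is injective on $1\otimes D'$, and its rank on $D$ is at least $a^{-k}\dim D$. Summing over the partitions and using \eqref{eqn_partition_count} proves the claim.

By \eqref{eqn_stirling}, the kernel of \eqref{eqn_evaluation} has codimension greater than $\nu$, so it does not contain $\mathcal Z/p$. Thus some integer-valued homomorphism on $R\otimes L_{\leq n}(M)^{\otimes k}$ is nonzero modulo $p$ on $y^k(z)$. Parts (iv) and (i) of Lemma \ref{lem_faithful} now show that $y$ is $k$-faithful on $U^\circ\otimes E$.
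\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_technical_heart}]
Assume $\mathsf P(r)$, let $\fa$ be an $(r+1)$-colored multilinear Lie ring on $J$, and take $k\geq2$, as we may. Let $J'\subseteq J$ be the set of indices with colors in $[r]$. Let $\fb$ be the sum of the $\fa_S$ with $S\subseteq J'$, and let $M_0$ be the sum of the remaining components. No degree of $\fa$ uses the last color twice, so $M_0$ is an abelian ideal and $\fa=\fb\ltimes M_0$. The Lie ring $\fb$ is $r$-colored on $J'$, and $M_0$ is a multilinear $\fb$-module once each degree $S$ is replaced by $S\cap J'$.

Proposition \ref{prop_free_modules} gives a $k$-faithful map of pairs
\begin{align*}
(\fb,M_0)\longrightarrow R_1\otimes(\fc,\,U(\fc)\otimes E),
\end{align*}
where $\fc$ is $r$-colored and $M_0$ lands in $R_1\otimes U^\circ(\fc)\otimes E$. Apply Lemma \ref{lem_commuting} to $\fc$ and $E$, obtaining $n$, $M$, $R_2$, and $y$. Composing with the identity of $\fc$ and with $y$ gives a $k$-faithful map of pairs
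\begin{align*}
(\fb,M_0)\longrightarrow(R_1\otimes R_2)\otimes(\fc,\,L_{\leq n}(M)).
\end{align*}
The images of any two elements of $M_0$ commute, so this is a Lie homomorphism $\fa\to(R_1\otimes R_2)\otimes(\fc\ltimes L(M))$.

Since $\fc$ is $r$-colored, Lemma \ref{lem_free_extension} gives a Lie homomorphism $\fc\ltimes L(M)\to R_3\otimes L(V)$ that is $k$-faithful on $\fc\oplus L_{\leq n}(M)$. By Lemma \ref{lem_faithful}(ii), the composite
\begin{align*}
\fa\longrightarrow(R_1\otimes R_2\otimes R_3)\otimes L(V)
\end{align*}
is $k$-faithful. This proves $\mathsf P(r+1)$. Every multilinear Lie ring is $r$-colored for some $r$, so the proposition follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anick}
D.~J. Anick, \emph{A loop space whose homology has torsion of all orders}, Pacific J. Math. \textbf{123} (1986), 257--262.

\bibitem{Arone}
G.~Arone, \emph{A generalization of Snaith-type filtration}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1123--1150.

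\bibitem{Bianchi_Miller_Wilson}
A.~Bianchi, J.~Miller, and J.~C.~H. Wilson, \emph{Mapping class group actions on configuration spaces and the Johnson filtration}, Trans. Amer. Math. Soc. \textbf{375} (2022), 5461--5489.

\bibitem{Bianchi_Stavrou}
A.~Bianchi and A.~Stavrou, \emph{Non-trivial action of the Johnson filtration on the homology of configuration spaces}, arXiv:2208.01608.

\bibitem{Birkhoff}
G.~Birkhoff, \emph{Representability of Lie algebras and Lie groups by matrices}, Ann. of Math. (2) \textbf{38} (1937), 526--532.

\bibitem{Bourbaki}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}, Springer, 1989.

\bibitem{Curtis}
E.~B. Curtis, \emph{Simplicial homotopy theory}, Advances in Math. \textbf{6} (1971), 107--209.

\bibitem{Deligne_Goncharov}
P.~Deligne and A.~B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 1--56.

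\bibitem{Dupont_Hain}
C.~Dupont and R.~Hain, \emph{Mapping class group actions on the cohomology of configuration spaces of surfaces}, arXiv:2611.05126.

\bibitem{Goerss_Jardine}
P.~G. Goerss and J.~F. Jardine, \emph{Simplicial homotopy theory}, Progress in Mathematics 174, Birkh\"auser, 1999.

\bibitem{Looijenga_Stavrou}
E.~Looijenga and A.~Stavrou, \emph{The configuration functor of a punctured space}, arXiv:2507.14366.

\bibitem{Magnus}
W.~Magnus, \emph{On a theorem of Marshall Hall}, Ann. of Math. (2) \textbf{40} (1939), 764--768.

\bibitem{Moriyama}
T.~Moriyama, \emph{The mapping class group action on the homology of the configuration spaces of surfaces}, J. Lond. Math. Soc. (2) \textbf{76} (2007), 451--466.

\bibitem{Quillen}
D.~G. Quillen, \emph{Homotopical algebra}, Lecture Notes in Mathematics 43, Springer, 1967.

\bibitem{Stavrou}
A.~Stavrou, \emph{Surface configuration kernels}, arXiv:2510.18261.

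\end{thebibliography}

\end{document}
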